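\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}{Question}

\newcommand{\tF}{\mathrm{(F)}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mcN}{\mathcal{N}}

\begin{document}

\title{On contraction subgroups of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reid showed that if a profinite group $G$ has finitely many open subgroups of each index, then the contraction subgroups of any family of open self-embeddings of $G$ generate a pronilpotent group $O$. We strengthen the conclusion and remove the finiteness assumption. Let $G$ be any profinite group, and assume only that the contraction subgroups are closed. Then the pronilpotent residual of $O$ is generated by finite normal subgroups of $G$. If $p^{n+1}$ divides the index of none of the embeddings, then the Sylow $p$-subgroups of $O$ are nilpotent of class at most $n$, and this bound is optimal. If $G$ is a finitely generated pro-$p$ group, then $O$ is always nilpotent. We also show that a closed contraction subgroup of a totally disconnected, locally compact group $L$ is nilpotent whenever $L$ has a topologically finitely generated compact open subgroup, or is compactly generated and topologically simple.
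\end{abstract}

\section{Introduction}

There are two obvious ways for a profinite group to be isomorphic to a proper open subgroup. One is multiplication by $p$ on $\bZ_p$, where the group is nilpotent. The other is the shift on $S^{\bN}$ for a finite group $S$, where the group is generated by its finite normal subgroups. We will see that every closed contraction subgroup is built from groups of these two kinds. Throughout, homomorphisms are continuous and generation is topological.

\begin{defn}
Given an endomorphism $\lambda$ of a topological group $G$, put $\Con(\lambda)=\{x\in G\mid \lambda^n(x)\to 1\}$. For $G$ profinite, let $\End_o(G)$ be the set of \emph{open self-embeddings}, meaning injective endomorphisms with open image. For $\Lambda\subseteq\End_o(G)$, let $O_\Lambda(G)$ be the closed subgroup generated by the groups $\Con(\lambda)$ with $\lambda\in\Lambda$. Write $\nu_p(\lambda)$ for the exponent of the prime $p$ in $|G:\lambda(G)|$, and put $\nu(\lambda)=\max_p\nu_p(\lambda)$. The group $G$ is \emph{of type $\tF$} if it has finitely many open subgroups of each index.
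\end{defn}

For $G$ of type $\tF$, Reid \cite[Theorems A and B]{Rei} proved that each $\Con(\lambda)$ is a closed, complemented normal subgroup, and that $O_\Lambda(G)$ is pronilpotent. He asked whether $\Con(\lambda)$ is nilpotent when $G$ is finitely generated. Gl\"ockner and Willis \cite{GW21} showed that it is, by proving that locally pro-$p$ contraction groups are nilpotent; Beaumont \cite{Bea} later shortened the main step. Under type $\tF$, their argument bounds the class of $\Con(\lambda)$ by $\nu(\lambda)$. Fitting's theorem then shows that $O_\Lambda(G)$ is nilpotent if $\Lambda$ is finite, with class at most $\sum_\lambda\nu(\lambda)$.

Our first main result allows $\Lambda$ to be infinite, replaces the sum by a supremum, and does not assume type $\tF$. Here $Z_n$ denotes the $n$-th term of the upper central series, and $\gamma_\infty$ the intersection of the closed lower central series.

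\begin{thma}
Let $G$ be a profinite group and let $\Lambda\subseteq\End_o(G)$. Suppose that $\Con(\lambda)$ is closed for every $\lambda\in\Lambda$, and put $O=O_\Lambda(G)$.
\begin{enumerate}[(i)]
\item If $P$ is a Sylow $p$-subgroup of $O$, then $P\cap\Con(\lambda)\le Z_{\nu_p(\lambda)}(P)$ for all $\lambda\in\Lambda$. If $n=\sup_{\lambda\in\Lambda}\nu_p(\lambda)$ is finite, then $P$ is nilpotent of class at most $n$.
\item The group $\gamma_\infty(O)$ is generated by finite normal subgroups of $G$.
\item If $G$ is of type $\tF$, or has only finitely many finite normal subgroups, then $\gamma_\infty(O)=1$ and $\Con(\lambda)\le Z_{\nu(\lambda)}(O)$ for all $\lambda\in\Lambda$.
\end{enumerate}
\end{thma}

For the groups considered in \cite{Rei} we obtain the following. Part (iii) was proved there with `normal' in place of `characteristic'.

\begin{cor}\label{Fcor}
Let $G$ be a profinite group of type $\tF$ and let $\Lambda\subseteq\End_o(G)$.
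\begin{enumerate}[(i)]
\item If $\nu(\lambda)\le n$ for all $\lambda\in\Lambda$, then $O_\Lambda(G)$ is nilpotent of class at most $n$.
\item If $G$ is finitely generated and virtually pro-$p$, then $O_\Lambda(G)$ is nilpotent, with no condition on $\Lambda$.
\item If $G$ is isomorphic to a proper open subgroup, then for some prime $p$ it has an infinite abelian characteristic pro-$p$ subgroup.
\end{enumerate}
\end{cor}

\paragraph{Examples}
(1) The bound in Theorem A is attained for all $p$ and $n$. Let $G$ be the group of upper unitriangular $\bN\times\bN$ matrices over $\bF_p$, modulo those whose first $n$ superdiagonals vanish. Let $\lambda(g)=\mathrm{diag}(1,g)$. Then $|G:\lambda(G)|=p^n$, and $G=\Con(\lambda)$ is a pro-$p$ group of class exactly $n$.

(2) Closedness cannot be omitted. For any profinite group $H$, the shift is an automorphism of $H^{\bZ}$ with dense contraction subgroup.

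(3) Finite generation alone is not enough in Corollary \ref{Fcor} (ii). Let $G_p$ be the free nilpotent pro-$p$ group of class $p$ on two generators, and let $G=\prod_pG_p$. Let $\lambda_p$ raise the two generators of $G_p$ to the $p$-th power and fix the other factors. Then $\Con(\lambda_p)=G_p$. These subgroups generate $G$, which is $2$-generated and not soluble.

\medskip

An open self-embedding extends to an automorphism of a totally disconnected, locally compact (t.d.l.c.) group. Our second main result applies to any automorphism of such a group with closed contraction subgroup, whether or not it maps a compact open subgroup into itself. The \emph{quasi-centre} of a topological group is the set of elements with open centraliser.

\begin{thmb}
Let $\alpha$ be an automorphism of a t.d.l.c.\ group $L$, and suppose that $C=\Con(\alpha)$ is closed. Then $C$ has a finite normal subgroup $F$, with open centraliser in $L$, such that
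\[ R=\overline{\langle\alpha^n(F)\mid n\in\bZ\rangle} \]
is the smallest closed normal subgroup of $C$ with nilpotent quotient. Moreover, $C$ is nilpotent in each of the following cases:
\begin{enumerate}[(a)]
\item $L$ has a compact open subgroup of type $\tF$;
\item the quasi-centre of $L$ is discrete;
\item $L$ is compactly generated and topologically simple.
\end{enumerate}
\end{thmb}

Nilpotency of $C$ was known for analytic automorphisms of Lie groups over local fields \cite{Wan,Glo}, and for locally pronilpotent $C$ \cite{GW21}. We use the latter result as an input. For a general contraction group, the simple composition factors were classified in \cite{GW10}; taking $L=C$, Theorem B gives information on how they fit together.

The groups in Example (1) are not of type $\tF$, and we do not know the best bound within that class. Let $G=\bZ_p[x]/(x^c)\rtimes\bZ_p$, where $1\in\bZ_p$ acts as multiplication by $1+x$. The map $(f(x),a)\mapsto(pf((1+x)^p-1),pa)$ is a contractive open self-embedding of index $p^{1+c(c+1)/2}$, and $G$ has class $c$. This leaves the following gap.

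\begin{que}
Can the bound in Corollary \ref{Fcor} (i) be lowered to a constant multiple of $\sqrt n$?
\end{que}

\section{Preliminaries}

Subgroups are closed, with the possible exception of contraction subgroups and quasi-centres. We write $[x,y]=x^{-1}x^y$, and $[X,{}_nY]$ for $[X,Y,\dots,Y]$ with $n$ copies of $Y$. Centralisers are written $\Cen_Y(X)$, and $A^Y$ is the group of fixed points of $Y$ in $A$. A subgroup $H$ is \emph{$\alpha$-stable} if $\alpha(H)=H$. Chief factors are finite, and a non-central chief factor is called \emph{eccentric}. Standard facts on profinite groups can be found in \cite{RZ}.

A \emph{contraction group} is a t.d.l.c.\ group $C$ with an automorphism $\alpha$ such that $\Con(\alpha)=C$. We need three results from the literature.

\begin{prop}[{\cite[Propositions 1.1 and 3.1, Lemma 3.4]{GW10}}]\label{basic}
Let $(C,\alpha)$ be a contraction group.
\begin{enumerate}[(i)]
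\item We have $\alpha^n\to1$ uniformly on compact sets, and $C$ has a compact open subgroup $K$ with $\alpha(K)\le K$. The groups $\alpha^n(K)$, $n\in\bZ$, exhaust $C$ and form a base of neighbourhoods of $1$.
\item The index $\Delta(C)=|K:\alpha(K)|$ does not depend on $K$, and $\Delta(C)=\Delta(N)\Delta(C/N)$ for every $\alpha$-stable normal subgroup $N$. If $C\neq1$, then $\Delta(C)>1$ and $C$ is not discrete.
\item If $M\le C$ and $\alpha(M)\le M$, then $\bigcup_n\alpha^{-n}(M)$ is closed and contains $M$ as an open subgroup.
\end{enumerate}
\end{prop}

By (ii), every series of $\alpha$-stable normal subgroups refines to one that cannot be refined further. We call such a series an \emph{$\alpha$-chief series}.

\begin{thm}[{\cite[Theorem A and Remark 4.8]{GW21}}]\label{GW}
A contraction group with an open pronilpotent subgroup is nilpotent.
\end{thm}

\begin{thm}[{\cite[Theorem 3.32]{BW}, \cite[Theorems D and F]{BGT}}]\label{tidy}
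Let $\alpha$ be an automorphism of a t.d.l.c.\ group $L$ such that $C=\Con(\alpha)$ is closed.
\begin{enumerate}[(i)]
\item There are arbitrarily small compact open subgroups $V$ of $L$ such that $V=V_+(V\cap C)$ and $\alpha(V\cap C)\le V$, where $V_+=\bigcap_{n\ge0}\alpha^n(V)$.
\item Suppose that all forward orbits of $\alpha$ are relatively compact, and let $D$ be the group of elements whose two-sided orbit is relatively compact. Then $L=C\rtimes D$, and $D$ has arbitrarily small $\alpha$-stable compact open subgroups.
\end{enumerate}
\end{thm}

The next lemma is a variant of \cite[Proposition 4.1]{GW10} and has the same proof; see also \cite[Remark 2.4]{Bea}.

\begin{lem}\label{core}
Let $\alpha$ be an automorphism of a t.d.l.c.\ group $L$, and let $G$ be a compact open subgroup with $\alpha(G)\le G$ and $L=\bigcup_n\alpha^{-n}(G)$. Let $A$ be a minimal non-trivial $\alpha$-stable normal subgroup of $L$, and suppose that $A\le\Con(\alpha)$. Then $A$ has a compact open subgroup $M$ that is normal in $L$ and satisfies $\alpha(M)\le M$. If $A$ is abelian, then $M$ is pro-$p$ for some prime $p$.
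\end{lem}

\begin{proof}
Let $B=A\cap G$, and for $j\ge 0$ let $B_j$ be the largest subgroup of $B$ normalised by $\alpha^{-j}(G)$. Then $B_j$ is open in $A$, so it is non-trivial. If $B_j\le\alpha(B)$, then $\alpha^{-1}(B_j)\le B_j$ by maximality, and so $B_j\le\bigcap_n\alpha^n(B)=1$. Thus every $B_j$ meets the compact set $B\setminus\alpha(B)$, and $M=\bigcap_jB_j$ is non-trivial. Since $M$ is the core of $B$ in $L$, we have $\alpha(M)\le M$. By Proposition \ref{basic} (iii) and minimality, $A=\bigcup_n\alpha^{-n}(M)$ and $M$ is open in $A$. If $A$ is abelian, the last sentence also applies to any non-trivial Sylow subgroup of $M$, so $M$ is pro-$p$.
\end{proof}

Finite quotients of a contraction group that are far apart under $\alpha$ are independent, in the following sense.

\begin{lem}\label{indep}
Let $(C,\alpha)$ be a contraction group, let $U$ be an open normal subgroup of finite index, and put $U_n=\alpha^n(U)$.
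\begin{enumerate}[(i)]
\item If $W$ is an open subgroup, then $WU_n=C$ for $n\gg0$. If $K$ is a compact subgroup, then $K\le U_n$ for $n\ll0$.
\item There is $r\ge1$ such that $C\to\prod_iC/U_{n_i}$ is surjective whenever the integers $n_1,\dots,n_s$ differ pairwise by at least $r$.
\item If $U'$ is another open normal subgroup of finite index, then $U'U_n=C$ for all but finitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a compact open subgroup $K_0$ with $\alpha(K_0)\le K_0$ and $K_0U=C$, and choose $r$ with $\alpha^r(K_0)\le U$. Then $\alpha^n(K_0)U_n=C$, and $\alpha^n(K_0)\le U_m$ for $m\le n-r$. This gives (i). It also gives (ii), by adjusting the coordinates in increasing order of $n_i$. For (iii), apply (ii) to $U\cap U'$.
\end{proof}

\begin{lem}\label{mult}
Let $(C,\alpha)$ be a contraction group.
\begin{enumerate}[(i)]
\item There is an open normal subgroup $T$ of finite index such that each chief factor of each finite quotient of $C$ is centralised by $\alpha^m(T)$ for some $m\in\bZ$.
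\item Let $U$ be an open normal subgroup of finite index. In a chief series of a finite quotient of $C$, the number of eccentric factors centralised by $U$ is bounded independently of the quotient.
\end{enumerate}
\end{lem}

\begin{proof}
Take an $\alpha$-chief series $(C_i)$. Let $M_i\le C_i/C_{i-1}$ be given by Lemma \ref{core}, and let $C_{i,m}$ be the preimage of $\alpha^m(M_i)$ in $C$. Let $T$ be the intersection of the centralisers of the finite groups $C_{i,0}/C_{i,1}$. The images of the $C_{i,m}$ form a normal series of any finite quotient of $C$. The factor $C_{i,m}/C_{i,m+1}$ has order at most $\Delta(C)$ and is centralised by $\alpha^m(T)$, which proves (i). It can contribute an eccentric factor centralised by $U$ only if $U\alpha^m(T)\ne C$, so (ii) follows from Lemma \ref{indep} (iii).
\end{proof}

Finally, a pro-$p$ group $P$ acting on a group $X$ of order at most $p^v$ which is a $p$-group satisfies $[X,{}_vP]=1$. Taking projections gives the following.

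\begin{lem}\label{pfinite}
Let a pro-$p$ group $P$ act on finite groups $X_n$ whose orders are not divisible by $p^{v+1}$. Then $[B,{}_vP]=1$ for every $P$-invariant pro-$p$ subgroup $B$ of $\prod_nX_n$.
\end{lem}

\section{Finite normal subgroups of contraction groups}

In this section $(C,\alpha)$ is a contraction group. Given finite groups $X_n$ for $n\in\bZ$, their \emph{restricted product} $\prod'X_n$ consists of the sequences $(x_n)$ with $x_n=1$ for $n\ll0$, with $\prod_{n\ge0}X_n$ as a compact open subgroup.

\begin{prop}\label{minimal}
Let $A$ be a minimal non-trivial $\alpha$-stable normal subgroup of $C$ that is not central. Then $C$ has a finite, non-central minimal normal subgroup $X$ such that $A=\prod'\alpha^n(X)$.
\end{prop}

\begin{proof}
By minimality, $A\cap Z(C)=1$. Take $M$ as in Lemma \ref{core} and put $M_n=\alpha^n(M)$. The main task is to find a non-trivial finite normal subgroup of $C$ inside $A$.

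Suppose first that $A$ is non-abelian, so that $Z(A)=1$. By Theorem \ref{GW}, $M$ is not pronilpotent, so $A$ acts non-trivially on $M_0/M_1$. Hence there is a chief factor $A/B$ of $C$ with $B$ open in $A$. By minimality $\bigcap_n\alpha^n(B)=1$, so $A/B$ is non-abelian, and therefore perfect. The groups $\alpha^n(B)$ are distinct, by Lemma \ref{indep} (iii) applied to $A$. Thus $\alpha^n(B)$ maps onto $A/B$ for every $n\ne0$, and so does some $M_j$. If two normal subgroups map onto the perfect group $A/B$, then so does their commutator, and hence their intersection. By compactness, $M_j\cap\bigcap_{n\ne0}\alpha^n(B)$ maps onto $A/B$. It meets $B$ trivially, so it is a non-trivial finite perfect normal subgroup of $C$.

Now suppose that $A$ is abelian, so that $M$ is pro-$p$. Let $\bar C=C/\Cen_C(A)$, and let $B$ be a minimal non-trivial $\alpha$-stable normal subgroup of $\bar C$. Then $A^B=1$ by minimality of $A$. Put $W_n=\Cen_{\bar C}(M_n/M_{n+1})=\alpha^n(W_0)$. Observe that a subgroup $Y\le A$ is finite if $Y\cap M_n=Y\cap M_{n+1}$ for all but finitely many $n$.

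If $B$ is abelian, then it is a union of pro-$q$ groups for some prime $q$. If $q=p$, then $A\rtimes B$ is nilpotent by Theorem \ref{GW}, contrary to $A^B=1$. So $q\ne p$. By coprime action and compactness, $M_n^{B'}$ maps onto $(M_n/M_{n+1})^{B'}$ for every $B'\le B$. Therefore $B$ has no non-trivial fixed point in any $M_n/M_{n+1}$, while $A^{B'}\neq1$ for $B'=B\cap W_0$. For all but finitely many $n$, Lemma \ref{indep} (iii) gives $B=B'(B\cap W_n)$, and so $(M_n/M_{n+1})^{B'}=1$. Hence $A^{B'}$ is a non-trivial finite normal subgroup of $C$.

If $B$ is non-abelian, then by the first case $\bar C$ has a non-trivial finite perfect normal subgroup $S$. For all but finitely many $n$ we have $\bar C=\Cen_{\bar C}(S)W_n$, and hence $S=[S,\bar C]=[S,W_n]\le W_n$. Let $s\in S$ have order prime to $p$. Then $s$ has no non-trivial fixed point in any invariant section of $[A,s]$, so $[A,s]$ is finite by the observation above. Since $S$ is perfect, it is generated by such elements. Hence $[A,S]$ is a non-trivial finite normal subgroup of $C$.

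In every case, $A$ contains a finite minimal normal subgroup $X$ of $C$, and $X$ is not central. The groups $X_n=\alpha^n(X)$ have distinct centralisers by Lemma \ref{indep} (iii). So they are pairwise non-isomorphic as $C$-groups, and in particular they commute. Multiplication defines a continuous homomorphism $\prod'X_n\to A$, which is surjective by Proposition \ref{basic} (iii) and minimality. As the $X_n$ are pairwise non-isomorphic, every closed $C$-invariant subgroup of $\prod_{n\ge m}X_n$ is a subproduct. The homomorphism is therefore injective, and it is an isomorphism by the open mapping theorem.
\end{proof}

Next we lift such finite normal subgroups from quotients of $C$.

\begin{lem}\label{lift}
Let $A$ be a minimal non-trivial $\alpha$-stable normal subgroup of $C$. Let $A\le E\unlhd C$, and suppose that $Q=E/A$ is finite with $[Q,C]=Q$. Then $E=FA$ for some finite normal subgroup $F$ of $C$ with $[F,C]=F$.
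\end{lem}

\begin{proof}
It is enough to find a finite normal subgroup $F$ with $E=FA$, since we may then replace $F$ by $[F,{}_mC]$ for large $m$. Let $U=\Cen_C(Q)$.

\emph{Case 1: $A$ is central.} Sending $u$ to the map $eA\mapsto[e,u]$ defines a $C$-equivariant homomorphism $U\to\Hom(Q,A)$ with kernel $\Cen_C(E)$. We claim that this kernel has finite index. By minimality, $A$ is either torsion-free, in which case the claim is clear, or of prime exponent $p$. In the latter case, composing with the characters of $A$ exhibits $\Cen_C(E)$ as an intersection of kernels of equivariant homomorphisms from $U$ to $Z=\Hom(Q,\bF_p)$. Consider a strictly descending chain of finite intersections of these kernels. Each factor of the chain is a non-zero submodule of $Z$. Since $Z^C=0$, each factor contains an eccentric chief factor centralised by $U$. Lemma \ref{mult} (ii) bounds the length of the chain, which proves the claim.

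By Schur's theorem $[E,E]$ is finite. By the claim there are only finitely many commutators $[e,c]$ with $e\in E$ and $c\in C$, and modulo $[E,E]$ each has order dividing $|Q|$. So $F=[E,C]$ is finite, and $FA=E$.

\emph{Case 2: $A$ is not central.} Write $A=\prod'X_n$ as in Proposition \ref{minimal}. Put $U'_n=\Cen_C(X_n)$ and $A_n=\prod'_{j\ne n}X_j$. Choose $T\le U\cap U'_0$ as in Lemma \ref{mult} (i), put $T_j=\alpha^j(T)$, and take $r$ from Lemma \ref{indep} (ii) for $T$. Let $T^*=\bigcap_{|j|<r}T_j$. Call $n$ \emph{good} if $|n|\ge r$ and $T^*\alpha^n(T^*)=C$. All but finitely many integers are good. We claim that for good $n$, the normal subgroup $E_n=[E,U'_n]A_n$ satisfies
\begin{equation}\label{compl}
E_nA=E\quad\text{and}\quad E_n\cap A=A_n.
\end{equation}

To prove this, work modulo $A_n$ and write $X=X_n$ and $U'=U'_n$. Since $UU'=C$, we have $[Q,U']=Q$ and $X^U=1$. Thus $[E,U']X=E$, and we must show that $[E,U']\cap X=1$. If $X$ is non-abelian, this holds because $U'\cap X=1$. Suppose that $X$ is abelian. Then $E=[E,U']X\le U'$, so $X$ is central in $E$. Sending $u$ to $eX\mapsto[e,u]$ therefore defines a $C$-equivariant homomorphism
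\[ \beta\colon U\cap U'\to\Hom(Q,X). \]

Suppose that $\beta\ne0$, and let $Y$ be a minimal submodule of its image. Then $U\cap U'$ centralises $Y$. However, $U$ does not centralise $Y$, because $X^U=1$; nor does $U'$, because $[Q,U']=Q$. As $Y$ is a chief factor of a finite quotient of $C$, it is centralised by some $T_m$. There are three possibilities.
\begin{itemize}
\item If $|m|<r$, then $T^*\le U\cap T_m$ and $T^*U'=C$. So $U=T^*(U\cap U')$ centralises $Y$.
\item If $|m-n|<r$, then in the same way $U'=\alpha^n(T^*)(U\cap U')$ centralises $Y$.
\item Otherwise $0,m,n$ differ pairwise by at least $r$. So $C=T_m(T_0\cap T_n)$ centralises $Y$.
\end{itemize}
Each is a contradiction, so $\beta=0$. Now $[[U,U'],E]=1$ and $[[E,U],U']\le[X,U']=1$. The three subgroups lemma gives $[[E,U'],U]=1$. Hence $[E,U']\cap X\le X^U=1$, and (\ref{compl}) is proved.

Let $F$ be the intersection of the $E_n$ over all good $n$. Then $F\cap A$ is the product of the finitely many remaining $X_n$, so $F$ is finite. Choose a compact subgroup $K$ with $KU=C$ and $(K\cap E)A=E$, and put $E'=[K\cap E,K]$. Then $E'A=E$. For $n\ll0$ we have $K\le U'_n$, and so $E'\le E_n$. Let $e\in E'$. For good $n$ there is a unique $x_n\in X_n$ with $e\in x_nE_n$, and $x_n=1$ for $n\ll0$. Thus $x=\prod x_n$ lies in $A$, and $x^{-1}e\in F$. Hence $FA=E$.
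\end{proof}

\begin{thm}\label{structure}
The group $C$ has a finite normal subgroup $F$ with $[F,C]=F$ and the following properties.
\begin{enumerate}[(i)]
\item The group $R=\overline{\langle\alpha^n(F)\mid n\in\bZ\rangle}$ is the smallest normal subgroup of $C$ with nilpotent quotient.
\item Let $W\le K$ be compact open subgroups of $C$. Then for some $m$, the finite group $F'=\prod_{|n|\le m}\alpha^n(F)$ is such that $K/(K\cap F')$ has no eccentric chief factor centralised by $W$.
\end{enumerate}
Moreover, every pro-$p$ subgroup of $C$ is nilpotent.
\end{thm}

\begin{proof}
Take an $\alpha$-chief series $1=C_0<\dots<C_\ell=C$. By Proposition \ref{minimal}, each non-central factor $C_i/C_{i-1}$ has the form $\prod'\alpha^n(X_i)$, where $X_i$ is finite and $[X_i,C]=X_i$. Applying Lemma \ref{lift} successively to $C/C_{i-2},\dots,C/C_0$, we obtain a finite normal subgroup $F_i=[F_i,C]$ of $C$ whose image in $C/C_{i-1}$ is $X_i$. Let $F$ be the product of the $F_i$.

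(i) The closures of the images of the $C_i$ form a central series of $C/R$, so $C/R$ is nilpotent. Since $[R,C]=R$, it is the largest nilpotent quotient.

(ii) By Lemma \ref{indep} (i), we may choose $m$ so that for each non-central factor,
\[ K\le\Cen_C(\alpha^n(X_i))\ \text{ for } n<-m,\qquad W\Cen_C(\alpha^n(X_i))=C\ \text{ for } n>m. \]
Filter $K/(K\cap F')$ by the images of the groups $K\cap C_iF'$. The $i$-th factor embeds $K$-equivariantly in $C_iF'/C_{i-1}F'$. The latter group is either central, or a restricted product of some of the $\alpha^n(X_i)$ with $|n|>m$. So an eccentric chief factor of $K/(K\cap F')$ is $K$-isomorphic to a section of some $\alpha^n(X_i)$ with $n>m$. Such a group has no proper non-trivial $K$-invariant subgroup, and $W$ acts non-trivially on it. This proves (ii).

Finally, let $P$ be a pro-$p$ subgroup of $C$. Each factor $(P\cap C_i)/(P\cap C_{i-1})$ is either central in $P/(P\cap C_{i-1})$ or covered by Lemma \ref{pfinite}. So $P$ is nilpotent.
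\end{proof}

\section{Main theorems}

We first show that the finite normal subgroups just constructed are almost central in any ambient group. The argument is in the spirit of Wielandt's normaliser theorems for subnormal subgroups.

\begin{prop}\label{quasi}
Let $\alpha$ be an automorphism of a t.d.l.c.\ group $L$ such that $C=\Con(\alpha)$ is closed. Let $F$ be a finite normal subgroup of $C$ with $[F,C]=F$. Then $\Cen_L(F)$ is open.
\end{prop}

\begin{proof}
Every compact subgroup of $L$ lies in a compact open subgroup. So there is a compact open subgroup $\Gamma$ of $L$ such that $K=\Gamma\cap C$ contains $F$ and satisfies $[F,K]=F$. Let $W=\Cen_K(F)$, and let $F'$ be the finite group given by Theorem \ref{structure} (ii) for $W\le K$. Choose an open normal subgroup $\Gamma'$ of $\Gamma$ such that $J=\Gamma'\cap C$ satisfies $J\le W$ and $J\cap F'=1$. Then
\begin{equation}\label{nofactor}
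J\text{ contains no eccentric chief factor of $K$ that is centralised by }W.
\end{equation}
Take $V\le\Gamma'$ as in Theorem \ref{tidy} (i). The groups $P_j=\alpha^{-j}(V_+)$ for $j\ge 0$ descend to $V_0=\bigcap_{n\in\bZ}\alpha^n(V)$. As $V_0$ is compact and $\alpha$-stable, it normalises $C$.

Suppose that $0\le h\le j$, and that $\alpha^i(x)\in V$ for $h\le i\le j$. Write $\alpha^h(x)=yc$ with $y\in V_+$ and $c\in V\cap C$. The forward orbit of $c$ stays in $V$, so $\alpha^i(y)\in V$ for all $i\le j-h$. In other words $\alpha^{j-h}(y)\in V_+$, and so
\begin{equation}\label{cell}
x\in P_j\,\alpha^{-h}(V\cap C).
\end{equation}
The case $h=0$ shows that $P_jJ$ is a neighbourhood of $1$.

Since $\alpha(V_+)$ is compact, there is $h\ge0$ such that $[\alpha(V_+),\alpha^i(K)]\le V$ for all $i\ge h$. Let $j\ge h$, $y\in P_j$ and $k\in K$. Then $\alpha^i([y,k])\in V$ for $h\le i\le j+1$, so $[y,k]\in P_{j+1}C$ by (\ref{cell}). As $[y,k]$ and $P_{j+1}$ lie in $\Gamma'$, in fact $[y,k]\in P_{j+1}J$. Taking $k\in J$, we see that $JP_j\subseteq P_jJ$. Hence $N_j=P_jJ$ is an open subgroup of $\Gamma$, and
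\[ [N_j,K]\le N_{j+1}\ \ (j\ge h),\qquad \bigcap_jN_j=V_0J,\qquad [V_0J,K]\le\Gamma'\cap C=J. \]

We show that $F$ centralises $N_h$. It suffices to do so in each finite quotient of $\Gamma$, where we use bars for images. There we have a finite chain
\[ \bar N_h=H_0\ge H_1\ge\dots\ge H_s=\bar J\quad\text{with}\quad[H_t,\bar K]\le H_{t+1}, \]
and $\bar F$ centralises $H_s$. Suppose that $\bar F$ centralises $H_{t+1}$, and let $y\in H_t$. The map $\theta(f)=[f,y]$ takes $\bar F$ into $H_{t+1}$, so it is a homomorphism. For $k\in\bar K$ we have $y^k=uy$ with $u\in H_{t+1}$, and so
\[ \theta(f)^k=[f^k,uy]=[f^k,y]=\theta(f^k). \]
Thus $I=\theta(\bar F)$ is normalised by $\bar K$, is centralised by $\bar W$, and satisfies $[I,\bar K]=I$. The last property forces $I\le H_s=\bar J$. If $I\ne1$, then a chief factor at the top of $I$ contradicts (\ref{nofactor}). So $\bar F$ centralises $H_t$, and by induction it centralises $H_0$.
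\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion follows from Theorem \ref{structure} and Proposition \ref{quasi}. It remains to show that $F=1$ in cases (a)--(c).

(a) Choose $V\le\Cen_L(F)$ as in Theorem \ref{tidy} (i), small enough to be of type $\tF$. For $n\ge0$, the group $\alpha^n(F)$ is centralised by $V_+\le\alpha^n(V)$ and normalised by $C$, so it is normalised by $V$. Its centraliser in $V$ has index at most $|\Aut(F)|$. By type $\tF$, some open subgroup $W$ of $C$ centralises $\alpha^n(F)$ for all $n\ge0$. Then $C=\bigcup_{n\ge0}\alpha^{-n}(W)$ centralises $F$, so $F=[F,C]=1$.

(b) The groups $\alpha^n(F)$ lie in the quasi-centre and converge to $1$, so $F=1$.

(c) This reduces to (b) by a known argument (see \cite{BEW}). If the quasi-centre is non-trivial, then it is dense. So $L$ is generated by a compact open subgroup together with finitely many elements with open centraliser. It follows that $L$ has a compact open normal subgroup, and a topologically simple group with such a subgroup is discrete.
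\end{proof}

We now return to profinite groups. Let $\lambda\in\End_o(G)$, and suppose that $K=\Con(\lambda)$ is closed. Let $L$ be the direct limit of copies of $G$ along $\lambda$, with $G$ as a compact open subgroup. Then $\lambda$ extends to an automorphism $\alpha$ of $L$, and $L=\bigcup_n\alpha^{-n}(G)$. The group $C=\Con(\alpha)$ meets $G$ in $K$, so it is closed. Each compact subset of $L$ lies in some $\alpha^{-n}(G)$, so the group $D$ of Theorem \ref{tidy} (ii) is $\bigcap_{n\ge0}\lambda^n(G)$. Therefore
\begin{equation}\label{setup}
L=C\rtimes D,\qquad G=K\rtimes D,\qquad\Delta(C)=|G:\lambda(G)|.
\end{equation}
By taking cores, we see that $D$ has arbitrarily small $\alpha$-stable open normal subgroups. For $G$ of type $\tF$, the decomposition of $G$ in (\ref{setup}) is that of \cite[Theorem A]{Rei}.

\begin{lem}\label{single}
Let $\mu\in\End_o(G)$, and suppose that $N=\Con(\mu)$ is closed. Then the Sylow subgroups of $N$ are nilpotent. If $Y_1/Y_2$ is an eccentric chief factor of $N$, then $Y_1\cap E\not\le Y_2$ for some finite normal subgroup $E$ of $G$.
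\end{lem}

\begin{proof}
The first statement is part of Theorem \ref{structure}. For the second, apply Theorem \ref{structure} (ii) to $\Cen_N(Y_1/Y_2)\le N$. The resulting group $F'$ satisfies $Y_1\cap F'\not\le Y_2$, since otherwise $Y_1/Y_2$ would survive as a chief factor of $N/(N\cap F')$. By Proposition \ref{quasi}, $N\cap F'$ has finitely many conjugates in $G$. They are all normal in $N$, so we can take $E$ to be their product.
\end{proof}

The next lemma controls the action of one contraction subgroup on another. Its use of compactness and rescaling is borrowed from the fixed point arguments of \cite{GW21} and \cite{Bea}. We say that $N$ acts \emph{unipotently} on $A_0$ if $[A_0,{}_cN]=1$ for some $c$.

\begin{lem}\label{fixed}
Let $\alpha$ be an automorphism of $A\rtimes D$ that restricts to automorphisms of $A$ and $D$. Suppose that:
\begin{enumerate}[(a)]
\item $A$ is a non-trivial abelian contraction group, and its only $\alpha$-stable $D$-invariant subgroups are $1$ and $A$;
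\item $D$ is profinite and has arbitrarily small $\alpha$-stable open normal subgroups.
\end{enumerate}
Let $A_0$ be a $D$-invariant compact open subgroup of $A$ with $\alpha(A_0)\le A_0$. Then every normal subgroup of $D$ that acts unipotently on $A_0$ centralises $A$.
\end{lem}

\begin{proof}
Put $A_n=\alpha^n(A_0)$, and let $\mcN$ be the set of normal subgroups of $D$ acting unipotently on $A_0$. The set $\mcN$ is closed under finite products. It is also closed under $\alpha^{-1}$, because $A_0\le A_{-1}$. So the closure $S$ of $\bigcup\mcN$ is a normal subgroup with $\alpha^{-1}(S)\le S$, and (b) gives $\alpha(S)=S$. By (a), it suffices to show that $A^S\ne1$.

Suppose that $A^S=1$. By compactness, there is $r$ such that no element of $A_0\setminus A_1$ is fixed by $S$ modulo $A_r$. Choose an $\alpha$-stable open normal subgroup $W$ of $D$ that centralises $A_0/A_r$, and choose $N\in\mcN$ with $NW=SW$. Since $N$ acts unipotently, it fixes some $a\in A_n\setminus A_{n+1}$ for some $n$. Then $\alpha^{-n}(a)\in A_0\setminus A_1$ is fixed modulo $A_r$ by
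\[ \alpha^{-n}(N)W=\alpha^{-n}(SW)=SW, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
(i) Fix $\lambda\in\Lambda$ and use the notation of (\ref{setup}). Take a series $1=C_0<\dots<C_\ell=C$ of $\alpha$-stable normal subgroups of $L$ that cannot be refined. Fix $i$, let $A=C_i/C_{i-1}$, and let $v$ be the exponent of $p$ in $\Delta(A)$. We claim that
\begin{equation}\label{step}
[P\cap C_i,{}_vP]\le C_{i-1}.
\end{equation}
Let $M\le A$ be given by Lemma \ref{core} applied to $L/C_{i-1}$. The groups $\alpha^n(M)/\alpha^{n+1}(M)$ have order $\Delta(A)$. If $v=0$, then $A$ has no non-trivial pro-$p$ subgroup and (\ref{step}) is clear. So assume that $v\ge1$. In particular, $M$ is pro-$p$ if $A$ is abelian.

\emph{Case 1: $A$ contains a finite minimal normal subgroup $X$ of $L/C_{i-1}$.} Then $X$ embeds in some $\alpha^n(M)/\alpha^{n+1}(M)$, so $|X|$ divides $\Delta(A)$. The groups $X_n=\alpha^n(X)$ generate $A$, and any two of them are equal or commute. If $X$ is abelian, then it is a $p$-group, so $[X_n,{}_vP]=1$ for all $n$. Hence $[A,{}_vP]=1$. If $X$ is non-abelian, then $Z(A)=1$ and $A$ acts on each $X_n$ by inner automorphisms. So $A$ embeds $P$-equivariantly in $\prod_nX_n$, and Lemma \ref{pfinite} gives (\ref{step}).

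\emph{Case 2: $A$ contains no non-trivial finite normal subgroup of $L/C_{i-1}$.} We will show that $O$ centralises $A$, which implies (\ref{step}).

First, $A$ is central in $C/C_{i-1}$. Otherwise it meets the centre trivially, and by Proposition \ref{minimal} it contains a non-trivial finite normal subgroup $X=[X,C]$ of $C/C_{i-1}$. By Proposition \ref{quasi} applied to $L/C_{i-1}$, the group $X$ has finitely many $D$-conjugates. Their product contradicts the hypothesis of this case. Thus $L$ acts on $A$ through $D$, and $A$ has no non-trivial finite $G$-invariant subgroup.

Put $H=G\cap C_i$ and $H'=G\cap C_{i-1}$. We regard $A_0=H/H'$ as a compact open pro-$p$ subgroup of $A$. Let $\mu\in\Lambda$, let $N=\Con(\mu)$, and let $B$ be the image of $H\cap N$ in $A_0$. As $N$ is normal in $G$, we have $[A_0,N]\le B$. If $N$ had an eccentric chief factor between $H'\cap N$ and $H\cap N$, then Lemma \ref{single} would give a finite normal subgroup $E$ of $G$ with $H\cap E\not\le H'$. The image of $H\cap E$ in $A$ would then be finite, non-trivial and $G$-invariant, which is impossible.

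So $N$ centralises all its chief factors in $A_0$, and hence it acts on $A_0$ as a pro-$p$ group. If $Q$ is a Sylow $p$-subgroup of $N$, then $N=Q\Cen_N(A_0)$ and $Q\cap H$ maps onto $B$. By Lemma \ref{single}, $Q$ is nilpotent, so $N$ acts unipotently on $A_0$. Applying Lemma \ref{fixed} to the image of $N$ in $D$, we find that $N$ centralises $A$. As $\mu$ was arbitrary, $O$ centralises $A$.

This proves (\ref{step}). By (\ref{setup}), the exponents $v$ of the factors of the series add up to $\nu_p(\lambda)$. Hence $P\cap\Con(\lambda)\le Z_{\nu_p(\lambda)}(P)$. Each finite quotient of $O$ is a product of images of the normal subgroups $\Con(\lambda)$, so $P$ is generated by the groups $P\cap\Con(\lambda)$. The bound on the class follows.

(ii) By Fitting's theorem in the finite quotients, $\gamma_\infty(O)$ is generated by the groups $\gamma_\infty(\Con(\mu))$ for $\mu\in\Lambda$. Let $N=\Con(\mu)$ and $Y=\gamma_\infty(N)$, so that $Y\unlhd G$ and $[Y,N]=Y$. Let $Y'$ be generated by the finite normal subgroups of $G$ that lie in $Y$. If $Y'<Y$, then $N$ has a chief factor $Y/Y_2$ with $Y'\le Y_2$. This factor is eccentric, so it contradicts Lemma \ref{single}. Hence $Y'=Y$.

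(iii) Let $\lambda\in\Lambda$, and let $F$ be given by Theorem B for the group $L$ in (\ref{setup}). If $G$ is of type $\tF$, then $F=1$. In general, for large $n$ the group $\alpha^n(F)$ lies in $G$ and has finite normal closure there. So $F=1$ also if $G$ has only finitely many finite normal subgroups. In either case every $\Con(\lambda)$ is nilpotent, so $O$ is pronilpotent. The last assertion now follows from (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Fcor}]
By \cite[Theorem A]{Rei} all the groups $\Con(\lambda)$ are closed, so Theorem A applies. Put $O=O_\Lambda(G)$. Part (i) is immediate from Theorem A (iii).

(ii) The Frattini subgroup $\Phi$ of $G$ is open. Write $G=K\rtimes D$ and $G=K'\rtimes D'$ for the decompositions (\ref{setup}) attached to $\lambda,\mu\in\Lambda$. Call $\lambda$ and $\mu$ equivalent if $K\Phi=K'\Phi$ and $D\Phi=D'\Phi$. There are finitely many equivalence classes. So it suffices to show that $K'\le Z_{2n}(O)$ whenever $\mu$ is equivalent to $\lambda$, where $n=\nu(\lambda)$.

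Since $\Phi$ consists of non-generators, $K'D=G=KD'$. The natural maps $D\to G/K'\cong D'$ and $D'\to G/K\cong D$ are therefore surjective. Finitely generated profinite groups are Hopfian, so both maps are injective, and $K'\cap D=1$. Put $D_1=O\cap D$ and $E=KK'\cap D$. Then $O=KD_1$ and $KK'=KE$. By Theorem A (iii) we have $K\le Z_n(O)$, and hence
\[ [E,{}_nD_1]\le[KK',{}_nO]\cap D\le K'\cap D=1. \]
Reading this modulo $K$ gives $[K',{}_nO]\le K$. Thus $K'\le Z_{2n}(O)$.

(iii) Take $\Lambda=\End_o(G)$, so that $O$ is characteristic and pronilpotent. Choose $\lambda\in\Lambda$ that is not surjective, and let $A=C_1$ be as in the proof of Theorem A. Since $C$ is nilpotent, $A$ is abelian, so $G\cap A$ is an infinite pro-$p$ group for some prime $p$. In Case 2 of that proof, $G\cap A\le Z(O)$. In Case 1, the groups $\alpha^n(X)$ for large $n$ are non-trivial finite normal $p$-subgroups of $O$. Each of them meets $Z(O)$ non-trivially, and they converge to $1$. In both cases the Sylow $p$-subgroup of $Z(O)$ is infinite, and it is abelian and characteristic in $G$.
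\end{proof}

\end{document}
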